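# The Konyagin–Rudnev sum–product estimates from one nearest-neighbour lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Konyagin and Rudnev on sums, differences, products and ratios of complex numbers. The only tools are Hölder's inequality and the fact that a point of the plane lies in at most seven nearest-neighbour discs. For differences, one argument covers both products and ratios. It gives the exponent $22/17$ in place of the original $50/39$ and $40/31$. A few more lines give $21/16$ for ratios.

## 1. Introduction

Let $A\subset\mathbb C$ be finite, with $n=|A|\ge2$. Write $A+A$, $A-A$, $AA$ and $A/A$ for its sum, difference, product and ratio sets, omitting division by zero. The symbols $\ll$ and $\gg$ hide absolute constants. Konyagin and Rudnev [KR, Theorems 1 and 2] proved

$$
|A+A|+|A/A|\gg n^{4/3},\qquad |A+A|+|AA|\gg \frac{n^{4/3}}{\log^{1/3}n},\tag{KR1}
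$$

$$
|A-A|+|A/A|\gg \frac{n^{40/31}}{\log^{4/31}n},\qquad |A-A|+|AA|\gg \frac{n^{50/39}}{\log^{5/13}n}.\tag{KR2}
$$

We prove the following two theorems from scratch.

**Theorem A.** $\ |A+A|^2|A/A|\gg n^4$ and $|A+A|^2|AA|\gg n^4/\log n$.

**Theorem B.** If $\Pi$ is either $AA$ or $A/A$, then $|A-A|^9|\Pi|^8\gg n^{22}/\log^{12}n$.

Theorem A gives (KR1) at once. Theorem B gives
$$|A-A|+|\Pi|\gg n^{22/17}/\log^{12/17}n.$$
Since $22/17>40/31>50/39$, this implies (KR2), even without the logarithms.

### Previous work

*Sums.* For real sets, (KR1) is due to Solymosi [So2]. The proof in [KR] uses a minimum spanning tree and a case analysis showing that thin rhombi around its edges are disjoint. The simplest earlier proof I know is that of Solymosi and Wong [SW], written for product sets of quaternions. It uses dyadic pigeonholing, nearest neighbours and a kissing-number bound. By a longer argument, Basit and Lund [BL] raised the sum–product exponent to $4/3+c$ for some $c>0$.

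*Differences.* The proof of (KR2) in [KR] uses the full complex Szemerédi–Trotter theorem, a weighted version of it, several dyadic decompositions, and an additional lemma for product sets. For real sets, Shakan [Sh] improved the ratio and product exponents to $13/10$ and $31/24$. Xue [X] improved them further to $64/49$ and $452/347$. These proofs use Szemerédi–Trotter, iterative decompositions of $A$ and, for products, Shkredov's spectral method. Lewko [L] has recently given an algebraic proof of Szemerédi–Trotter that covers $\mathbb C$.

### What is new

The main simplification is in the proof of (KR2). It becomes one application of Hölder's inequality on $A^4$, based on a short count of translation classes (Lemma 5). No incidence theorem is quoted. There are no weighted incidences, dyadic pigeonholing, decompositions of $A$ or eigenvalues, and products need no separate argument.

For (KR1) the gain is smaller, and the geometric idea is that of [SW]. We replace the pigeonholing by the single inequality (2), from which both estimates follow by summation.

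Both theorems rest on Lemma 1, which goes back to Solymosi [So1]. Section 5, which is not needed for them, gives a difference–ratio exponent that is, to my knowledge, new even for real sets.

We use Hölder's inequality in the following form. If $f_1,\dots,f_j$ are positive functions on a finite set $\Omega$ and $f_1\cdots f_j=1$, then
$$
|\Omega|^j\le\Big(\sum_\Omega f_1\Big)\cdots\Big(\sum_\Omega f_j\Big).\tag{1}
$$

## 2. The nearest-neighbour lemma

**Lemma 1.** Let $S\subset\mathbb C$ be finite with $|S|\ge2$. For each $s\in S$, let $s^*$ be a nearest other point of $S$. Then each $z\in\mathbb C$ satisfies $|z-s|\le|s^*-s|$ for at most seven points $s\in S$.

*Proof.* Split $\mathbb C\setminus\{z\}$ into six half-open $60^\circ$ sectors with apex $z$. Suppose two such points $s,t$ lie in one sector, with $|z-t|\le|z-s|$. Their angle at $z$ is less than $60^\circ$, so $|t-s|<|z-s|\le|s^*-s|$. This contradicts the choice of $s^*$. So there is at most one such point per sector, and possibly $z$ itself. ∎

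## 3. Sums: proof of Theorem A

By passing to a subset of size at least $(n-1)/4$, we may assume that $0\notin A$ and that $A$ lies in one quadrant. Then $|x+x'|\ge|x'|>0$ for all $x,x'\in A$.

For $\lambda\in A/A$ put $A_\lambda=\{x\in A:\lambda x\in A\}$. Let $r_1\ge r_2\ge\cdots$ be the sizes of these sets. We claim that
$$
k\,r_k^2\le7|A+A|^2\qquad(1\le k\le|A/A|).\tag{2}
$$

For $k=1$ this holds because $r_1\le n\le |A+A|$. For $k\ge2$, let $S$ consist of the ratios corresponding to $r_1,\dots,r_k$, and define $\lambda^*$ as in Lemma 1. There are at least $kr_k^2$ triples $(\lambda,x,x')$ with $\lambda\in S$, $x\in A_\lambda$ and $x'\in A_{\lambda^*}$. Send each to
$$(u,v)=(x+x',\ \lambda x+\lambda^*x')\in(A+A)\times(A+A).$$
Then
$$\frac vu-\lambda=\frac{x'}{u}\,(\lambda^*-\lambda).$$
Since $|x'|\le|u|$, Lemma 1 with $z=v/u$ leaves at most seven choices of $\lambda$ for a given $(u,v)$. The same identity then determines $x'$, and $x=u-x'$. This proves (2).

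Summing over $k$ gives
$$n^2=\sum_k r_k\ll|A+A|\,|A/A|^{1/2},\qquad \frac{n^4}{|AA|}\le\sum_k r_k^2\ll|A+A|^2\log(2n).$$
The lower bound for $\sum r_k^2$ is Cauchy–Schwarz, since this sum counts the solutions of $ab=cd$ in $A$. ∎

## 4. Differences: proof of Theorem B

We may assume $0\notin A$ and $n\ge 2$. Put $D=A-A$ and $L=\log n$. A *line* always means a set $\{y=\alpha x+\beta\}\subset\mathbb C^2$ with $\alpha\ne0$.

### 4.1. Collinear triples

The next bound is well known. The proof is a version, with harmonic weights, of the nearest-neighbour count of Solymosi and Tardos [ST].

**Lemma 2.** Let $X,Y\subset\mathbb C$ have at most $n^2$ elements each, and put $m(\ell)=|\ell\cap(X\times Y)|$. Then
$$\sum_{\ell:\ m(\ell)\ge2}m(\ell)^3\ll|X|^2|Y|^2L^2.$$

*Proof.* For $x,x'\in X$ let
$$i(x,x')=\#\{z\in X:|z-x|\le|x'-x|\}.$$
Define $j(y,y')$ in the same way for $Y$. The $k$-th closest point $x'$ to $x$ has $i(x,x')\ge k$. Hence $\sum_{x,x'}1/i(x,x')\ll|X|L$, and likewise $\sum_{y,y'}1/j(y,y')\ll|Y|L$.

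Fix $\ell$ with $m(\ell)\ge 2$. For each point $p=(x,y)$ of $\ell\cap(X\times Y)$, let $p^*=(x^*,y^*)$ be a nearest other such point. Each coordinate projection scales all distances on $\ell$ by a positive constant, so it preserves nearest neighbours. Lemma 1 therefore gives
$$\sum_p i(x,x^*)\le7|X|,\qquad\sum_p j(y,y^*)\le7|Y|.$$
By (1),
$$m(\ell)^3\le49|X||Y|\sum_p\frac1{i(x,x^*)\,j(y,y^*)}.$$
Now sum over $\ell$. The pair $(p,p^*)$ determines $\ell$, so each quadruple $(x,x^*,y,y^*)$ occurs at most once. The total is $\ll|X||Y|\cdot|X|L\cdot|Y|L$. ∎

### 4.2. Two moment bounds

For $s\in\mathbb C$ put
$$f(s)=\#\{a\in A:a+s\in A\},\qquad g(s)=\#\{a\in A:a+s\in D\}.$$

**Lemma 3.** $\ \sum_s g(s)^3\ll|D|^2|\Pi|^2L^2/n$ and $\sum_s g(s)^2\ll|D|^{3/2}|\Pi|L$.

*Proof.* We use Elekes's lines [E],
$$\ell_{s,t}=\{(z+s,\ tz):z\in\mathbb C\}\qquad(t\ne0),$$
which are distinct for distinct $(s,t)$. Take $t\in A$ if $\Pi=AA$, and $1/t\in A$ if $\Pi=A/A$. For each of these $n$ values of $t$, the line $\ell_{s,t}$ contains at least $g(s)$ points of $D\times\Pi$. By Lemma 2,
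$$n\sum_{g(s)\ge2}g(s)^3\ll|D|^2|\Pi|^2L^2.$$
The terms with $g(s)=1$ contribute at most $\sum g=n|D|\le|D|^2|\Pi|^2/n$ to $\sum g^3$. This proves the first bound. The second follows from $(\sum g^2)^2\le\sum g\cdot\sum g^3$. ∎

For real sets the next bound is known. It follows from [Sh], using an estimate of Murphy, Roche-Newton and Shkredov [MRS]; see the introduction of [X]. We prove it directly.

**Lemma 4.** $\ \sum_s f(s)^4\ll n^3|\Pi|L^3$.

*Proof.* The support of $f$ is $D$. List it as $s_1,s_2,\dots$ with $f(s_1)\ge f(s_2)\ge\cdots$. Fix $k$ and put $B=\{-s_1,\dots,-s_k\}$. At least $kf(s_k)$ pairs $(a,b)\in A\times B$ have $a-b\in A$. Let $Q$ count the quadruples of such pairs with
$$\frac{a_2-b_2}{a_1-b_1}=\frac{a_4-b_4}{a_3-b_3}.\tag{3}$$
Cauchy–Schwarz gives $Q\ge(kf(s_k))^4/|\Pi|$; when $\Pi=AA$, clear denominators first. We will show that
$$Q\ll n^3k^3L^2.\tag{4}$$
Then $f(s_k)^4\ll n^3|\Pi|L^2/k$, and summing over $k\le|D|\le n^2$ proves the lemma.

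For a line $\ell$ put
$$u(\ell)=|\ell\cap(A\times A)|,\qquad v(\ell)=|\ell\cap(B\times B)|,\qquad w(\ell)=\max\Big(\frac{u(\ell)}n,\frac{v(\ell)}k\Big).$$
Let $e(\ell)$ count the pairs of distinct points $p\in A\times A$, $q\in B\times B$ on $\ell$. Thus $e\le uv\le nkw^2$ and $\sum_\ell e(\ell)\le n^2k^2$.

Equation (3) says that two such pairs of points span lines of equal slope. By symmetry,
$$Q\le2\sum_\ell e(\ell)\sum_{\substack{\ell'\parallel\ell\\ w(\ell')\le w(\ell)}}e(\ell'),$$
where $\ell'=\ell$ is allowed. Over the lines of one slope, $u$ sums to $n^2$ and $v$ sums to $k^2$. So the inner sum is at most both $kw(\ell)\cdot n^2$ and $nw(\ell)\cdot k^2$. With $h=\min(n,k)$, we obtain
$$Q\le2nkh\sum_\ell e(\ell)w(\ell).$$

Lines with $w\le1/h$ contribute at most $n^2k^2/h$ to the last sum. If $w>1/h$, then the count $u$ or $v$ that attains the maximum in $w$ is at least $2$. By Lemma 2 for $A\times A$ and $B\times B$, these lines contribute at most
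$$nk\sum_{w(\ell)>1/h}w(\ell)^3\ll nk\Big(\frac{n^4}{n^3}+\frac{k^4}{k^3}\Big)L^2\le\frac{2n^2k^2L^2}{h}.$$
This proves (4). ∎

### 4.3. Counting translation classes

For a tuple of elements of $A$, let $\mu$ count the shifts $s\in\mathbb C$ that move all its entries into $A$. Let $\nu$ count the shifts that move all its entries into $D$. Both are positive and invariant under translation.

The next lemma iterates the Katz–Koester observation [KK], as used by Schoen and Shkredov [SS]. Fourth moments were used in a related way in [ShS].

**Lemma 5.**
$$\sum_{(a,b,c,d)\in A^4}\frac1{\mu(a,b,c,d)\,\nu(a,b,c)\,\nu(a,b)}\le|D|.$$

*Proof.* Call two tuples from $A$ equivalent if they are translates of each other. The class of $(a,b,c,d)$ has $\mu(a,b,c,d)$ members. So the left side is the sum of $1/(\nu(a,b,c)\nu(a,b))$ over classes of quadruples.

Fix $(a,b,c)\in A^3$. A quadruple from $A$ whose first three entries are equivalent to $(a,b,c)$ is a translate of $(a,b,c,-s)$ for some $s\in\mathbb C$, and $s$ determines its class. Moreover $a+s$, $b+s$ and $c+s$ are differences of its entries, so they lie in $D$. Hence at most $\nu(a,b,c)$ classes of quadruples extend the class of $(a,b,c)$.

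In the same way, at most $\nu(a,b)$ classes of triples extend the class of $(a,b)$. The sum is therefore at most the number of classes of pairs, which is $|D|$. ∎

### 4.4. Conclusion

Summing over $(a,b,c,d)\in A^4$ and using Lemmas 3 and 4, we get
$$
\begin{aligned}
\sum\mu(a,b,c,d)&=\sum_s f(s)^4\ll n^3|\Pi|L^3,\\
\sum\nu(a,b,c)&=n\sum_s g(s)^3\ll|D|^2|\Pi|^2L^2,\\
\sum\nu(a,b)&=n^2\sum_s g(s)^2\ll n^2|D|^{3/2}|\Pi|L.
\end{aligned}
$$
These three summands and the summand in Lemma 5 have product $1$. By (1),
$$n^{16}\ll n^5|D|^{9/2}|\Pi|^4L^6.$$
Squaring proves Theorem B. ∎

This completes the proofs of (KR1) and (KR2).

## 5. A by-product for ratios

**Theorem C.** $\ |A-A|^9|A/A|^7\gg n^{21}/\log^{12}n$. In particular,
$$|A-A|+|A/A|\gg n^{21/16}/\log^{3/4}n.$$

Here $21/16=1.3125$, while the exponent in [X] is $64/49=1.3061\ldots$.

*Proof.* Keep the notation of Section 4, with $\Pi=A/A$. Let $\mu'$ and $\nu'$ count the multipliers $t\ne0$ that move all entries of a tuple into $A$ and into $\Pi$, respectively. The proof of Lemma 5, applied to triples in the multiplicative group, gives
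$$\sum_{a,b,c\in A}\frac1{\mu'(a,b,c)\,\nu'(a,b)}\le|\Pi|.\tag{5}$$

A pair $(s,t)$ counted by $\nu(a,b,c)\mu'(a,b,c)$ gives three points of $D\times A$ on $\ell_{s,t}$. The first two are distinct if $a\ne b$. So Lemma 2 gives
$$\sum_{a\ne b,\ c}\nu(a,b,c)\,\mu'(a,b,c)\ll n^2|D|^2L^2.\tag{6}$$

Next let $G(s,t)=\#\{a\in A:(a+s,ta)\in D\times\Pi\}$. Then $\sum G=n|D||\Pi|$, and $\sum_{G\ge2}G^3\ll|D|^2|\Pi|^2L^2$ by Lemma 2. By Cauchy–Schwarz,
$$\sum_{a\ne b}\nu(a,b)\,\nu'(a,b)=\sum_{s,t}G(G-1)\ll n^{1/2}|D|^{3/2}|\Pi|^{3/2}L.\tag{7}$$

Apply (1) on the set of quadruples in $A^4$ with $a\ne b$, which has at least $n^4/2$ elements. Use five functions with product $1$: the summand of Lemma 5, $\mu(a,b,c,d)$, and the summands of (5), (6) and (7). Allowing a factor $n$ for each unused variable, we obtain
$$n^{20}\ll|D|\cdot n^3|\Pi|L^3\cdot n|\Pi|\cdot n^3|D|^2L^2\cdot n^{5/2}|D|^{3/2}|\Pi|^{3/2}L.$$
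Thus $n^{21/2}\ll|D|^{9/2}|\Pi|^{7/2}L^6$. ∎

## References

[BL] A. Basit, B. Lund, *An improved sum-product bound for quaternions*, SIAM J. Discrete Math. 33 (2019), 1044–1060.

[E] G. Elekes, *On the number of sums and products*, Acta Arith. 81 (1997), 365–367.

[KK] N. H. Katz, P. Koester, *On additive doubling and energy*, SIAM J. Discrete Math. 24 (2010), 1684–1693.

[KR] S. V. Konyagin, M. Rudnev, *On new sum-product type estimates*, SIAM J. Discrete Math. 27 (2013); arXiv:1207.6785.

[L] M. Lewko, *A Szemerédi–Trotter theorem in arbitrary fields*, arXiv:2609.27023.

[MRS] B. Murphy, O. Roche-Newton, I. Shkredov, *Variations on the sum-product problem*, arXiv:1312.6438.

[Sh] G. Shakan, *On higher energy decompositions and the sum-product phenomenon*, arXiv:1803.04637.

[ShS] G. Shakan, I. Shkredov, *Breaking the 6/5 threshold for sums and products modulo a prime*, arXiv:1806.07091.

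[So1] J. Solymosi, *On sum-sets and product-sets of complex numbers*, J. Théor. Nombres Bordeaux 17 (2005), 921–924.

[So2] J. Solymosi, *Bounding multiplicative energy by the sumset*, Adv. Math. 222 (2009), 402–408.

[SS] T. Schoen, I. Shkredov, *On sumsets of convex sets*, Combin. Probab. Comput. 20 (2011), 793–798.

[ST] J. Solymosi, G. Tardos, *On the number of k-rich transformations*, Proc. 23rd Symposium on Computational Geometry, 2007.

[SW] J. Solymosi, C. Wong, *An application of kissing number in sum-product estimates*, Acta Math. Hungar. 155 (2018); arXiv:1709.08758.

[X] B. Xue, *Asymmetric estimates and the sum-product problems*, arXiv:2005.09893.
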